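\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cost}{\mathrm{cost}_{p,q}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\CP}{\mathrm{CP}}

\title{One Relaxation and One Rounding for\\ Fair Clustering with Cascaded Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $(p,q)$-Fair Clustering, each of several groups pays a weighted $\ell_p$-norm of the distances from the points to $k$ chosen centers, and the objective is the $\ell_q$-norm of these payments. Chlamt\'a\v{c}, Makarychev and Vakilian (SODA 2022) gave an $O(k^{(p-q)/(2pq)})$-approximation for $p\ge q$ and an $O((q/\ln(1+q/p))^{1/p})$-approximation for $p\le q$.

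We give a short, self-contained proof of both results. One convex program of polynomial size and one rounding algorithm serve all values of $p$ and $q$. The new ingredient is a variable for each point that records its share of the optimal cost. These shares remove the need for round-or-cut when $p\le q$, and for a second algorithm when $p\ge q$.
\end{abstract}

\section{Introduction}

Classical clustering objectives such as $k$-Median and $k$-Means add up the costs of all points, so a good solution may still serve some group of points badly. Socially Fair Clustering \citep{abbasi2021,ghadiri2021}, studied earlier as a robust location problem by \citet{anthony2010}, minimizes the cost of the worst-served group instead. \citet{cmv2022} placed the two kinds of objective in a common family.

\begin{definition}[\bf $(p,q)$-Fair Clustering]
Let $p,q\in[1,\infty)$. The input is a metric $d$ on $[m]$, weight functions $w_1,\dots,w_n:[m]\to\reals_{\ge0}$, one for each group, and an integer $k\in[m]$. For $v:[m]\to\reals$, put
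\[
\|v\|=\Bigl(\sum_{i=1}^n\Bigl(\sum_{j=1}^m w_i(j)\,|v(j)|^p\Bigr)^{q/p}\Bigr)^{1/q}.
\]
The task is to choose $k$ centers $C\subseteq[m]$ minimizing $\cost(C)=\|d(\cdot,C)\|$, where $d(j,C)=\min_{c\in C}d(j,c)$. The minimum is denoted by $\OPT$.
\end{definition}

Note that $\|\cdot\|$ is a seminorm, and that $0\le v\le v'$ implies $\|v\|\le\|v'\|$. In particular, extra centers never increase the cost, so it is enough to find at most $k$ of them.

The case $q=p$ is weighted $k$-clustering with the $\ell_p$ objective. The limit $q=\infty$ is Socially Fair Clustering, for which \citet{mv2021} obtained an $O((\log n/\log\log n)^{1/p})$-approximation. Constant factors are known when the objective is a symmetric monotone norm \citep{cs2019}, and for Socially Fair Clustering with a bounded number of groups \citep{gsv2022}. In several classes of structured metrics, every monotone norm admits an approximation scheme parameterized by $k$ \citep{abbasi2023}. None of these results covers general $(p,q)$-Fair Clustering in polynomial time.

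\subsection{Our Results and Techniques.}

We reprove the two main theorems of \citet{cmv2022}. The hidden constants are absolute. As in their work, the algorithm is randomized. The version given here always meets the stated guarantee and takes polynomial time in expectation.

\begin{theorem}[$p\ge q$]\label{thm:pgeq}
If $p\ge q$, then $(p,q)$-Fair Clustering can be approximated in randomized polynomial time within a factor of $O\bigl(k^{\frac{p-q}{2pq}}\bigr)$.
\end{theorem}

\begin{theorem}[$p\le q$]\label{thm:pleq}
If $p\le q$, then $(p,q)$-Fair Clustering can be approximated in randomized polynomial time within a factor of $O\Bigl(\bigl(\frac{q}{\ln(1+q/p)}\bigr)^{1/p}\Bigr)$.
\end{theorem}

The original proof, the only one we know of, uses a different relaxation in each regime. It transfers the fractional solution to a smaller instance and compares costs between the two instances in both directions. For $p\le q$, its relaxation has constraints for every family of disjoint sets. These are enforced by round-or-cut, and the analysis invokes an inequality of \citet{latala1997}. For $p\ge q$, it chooses between two algorithms, one of which calls a constant-factor approximation for $\ell_q$ clustering.

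The proof below has one explicit relaxation and one algorithm, and it works on the original instance throughout. Apart from convex programming, it uses only the inequalities of Jensen, H\"older, Markov and Chebyshev.

\paragraph{Overview of the algorithm.}
Standard filtering turns a fractional solution into at most $4k/3$ candidate centers, surrounded by disjoint balls. We close candidates at random, each with probability at most a constant times the fractional opening missing from its ball. The analysis needs a bound on a \emph{sum}, over these balls, of the cost of leaving each ball empty. The difficulty is that the balls are not known when the relaxation is written.

We resolve this by letting the relaxation divide its budget among the points. Each ball must pay for being empty out of the shares of its own points. This takes one linear constraint per ball, and for disjoint balls the constraints add up to the bound we need. Lemma~\ref{lem:shares} shows that the cost of an optimal solution can be divided in this way, provided that it is raised to the power $\max(p,q)$. The same bound also handles the case $p\ge q$, where it controls the candidates that are rarely closed.

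\paragraph{Earlier ideas that we use.}
The filtering step and the two-coloring of the candidates are due to \citet{charikar2002}. Constraints on balls, and independent closing of candidates, were used for $q=\infty$ by \citet{mv2021}. From \citet{cmv2022} we take the plan of bounding two moments, the form of the first-moment bound, and the balancing at $\sqrt k$. Our tent functions play the role of their volumes, and also appear in the ball values of \citet{mp2003}. The shares in Lemma~\ref{lem:shares} are marginal-cost prices of the kind familiar from cooperative game theory \citep{as1974}. Lemma~\ref{lem:rosenthal} is the inequality of \citet{rosenthal1970} with the constant of \citet*{jsz1985}; we include a proof along the classical lines. Our contribution is the relaxation with shares and the unified analysis that it allows.

\subsection{Paper Organization.}
Section~\ref{sec:cp} gives the relaxation, Section~\ref{sec:filter} the filtering, and Section~\ref{sec:round} the rounding. What remains after that is a single moment estimate, proved for $p\ge q$ in Section~\ref{sec:pgeq} and for $p\le q$ in Section~\ref{sec:pleq}.

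\section{A Convex Programming Relaxation}\label{sec:cp}

Throughout, let
\[
\nu=\min(p,q),\qquad \mu=\max(p,q),\qquad \alpha=q/p.
\]
Products, powers and inequalities of functions on $[m]$ are pointwise, and $v(V)=\sum_{j\in V}v(j)$.

\begin{definition}
Let $\ell,\ell'\in[m]$ be distinct and let $r=d(\ell,\ell')/2$. The \emph{tent} with center $\ell$ and radius $r$ is the function $f(j)=\max(0,\,r-d(j,\ell))$. Its support is the ball $V_f=\{j: d(j,\ell)<r\}$.
\end{definition}

There are fewer than $m^2$ tents. By the triangle inequality,
\begin{equation}\label{eq:tent}
C\cap V_f=\emptyset\quad\Longrightarrow\quad f\le d(\cdot,C).
\end{equation}

For a budget $B>0$, the program $\CP(B)$ asks for $y,u,\rho:[m]\to\reals_{\ge0}$ such that
\begin{align}
&y([m])\le k,\qquad \|u^{1/\nu}\|\le B,\qquad \rho([m])\le B^\mu,\label{cp:budget}\\
&(1-y(V_f))\,f(j)^\nu\le u(j)&&\text{for all tents $f$ and all $j\in[m]$},\label{cp:point}\\
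&(1-y(V_f))\,\|f\|^\mu\le \rho(V_f)&&\text{for all tents $f$}.\label{cp:ball}
\end{align}
Here $y(j)$ is the extent to which $j$ is a center, $u(j)^{1/\nu}$ stands for the distance from $j$ to the centers, and $\rho(j)$ is the share of $j$ in the budget. There are $3m$ variables and $O(m^3)$ constraints. The only nonlinear constraint is $\|u^{1/\nu}\|\le B$. It is convex, because $u\mapsto\|u^{1/\nu}\|^\nu$ is the cascaded seminorm with exponents $p/\nu\ge1$ and $q/\nu\ge1$.

\begin{lemma}[Cost shares]\label{lem:shares}
For every $v:[m]\to\reals_{\ge0}$ there is $\rho:[m]\to\reals_{\ge0}$ with $\rho([m])=\|v\|^\mu$ and
\[
\|v\,\one_V\|^\mu\le\rho(V)\qquad\text{for all }V\subseteq[m].
\]
\end{lemma}

\begin{proof}
If $\|v\|=0$, take $\rho=0$. Otherwise scale $v$ so that $\|v\|=1$. Let $c_i=\sum_j w_i(j)v(j)^p$, and ignore the groups with $c_i=0$. The numbers $\lambda_i=c_i^\alpha$ sum to $1$, and each $\theta_i=w_iv^p/c_i$ is a probability distribution on $[m]$. Put $\rho=\sum_i\lambda_i\theta_i$, so that $\rho([m])=1$. We have
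\[
\|v\,\one_V\|^q=\sum_i\lambda_i\,\theta_i(V)^\alpha .
\]
If $\mu=q$, then $\alpha\ge1$, and the sum is at most $\rho(V)$ because $\theta_i(V)\le1$. If $\mu=p$, then $\alpha\le1$, and the sum is at most $\rho(V)^{q/p}$ by Jensen's inequality.
\end{proof}

\begin{lemma}\label{lem:valid}
If $B\ge\OPT$, then $\CP(B)$ is feasible.
\end{lemma}

\begin{proof}
Let $C$ be optimal and $v=d(\cdot,C)$. Take $y=\one_C$, $u=v^\nu$, and $\rho$ from Lemma~\ref{lem:shares}. Then \eqref{cp:budget} holds. If $C$ meets $V_f$, the left-hand sides of \eqref{cp:point} and \eqref{cp:ball} are nonpositive. Otherwise $f\le v\,\one_{V_f}$ by \eqref{eq:tent}, so $f^\nu\le u$ and $\|f\|^\mu\le\rho(V_f)$.
\end{proof}

If at most $k$ points have positive weight in some group, we open them at cost $0$. Otherwise $\OPT$ is at least the smallest positive number of the form $w_i(j)^{1/p}d(j,j')$. We start with this number as $B$ and double it until $\CP(B)$ is feasible, which takes polynomially many steps. From now on, $(y,u,\rho)$ is a feasible solution of $\CP(B)$ with $B\le2\,\OPT$.

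\begin{remark}
As is customary, we speak as if real arithmetic and convex programming were exact. Constant relative accuracy suffices. Suppose that the coefficients $f(j)^\nu$ and $\|f\|^\mu$ are rounded down by factors of at most $2$, and that \eqref{cp:budget} is met only with $2B$ in place of $B$. Then $(y,2u,2\rho)$ is feasible for $\CP(4B)$.
\end{remark}

\section{Filtering \`a la Charikar et al.}\label{sec:filter}

Let $R=u^{1/\nu}$, so that $\|R\|\le B$. Start with $K=\emptyset$ and scan the points in nondecreasing order of $R$, adding $j$ to $K$ if $d(j,K)>8R(j)$. (The first point is always added.) The final set satisfies
\begin{equation}\label{eq:filter}
d(\cdot,K)\le 8R\qquad\text{and}\qquad d(\ell,\ell')>8\max(R(\ell),R(\ell'))\quad\text{for distinct }\ell,\ell'\in K.
\end{equation}
If $|K|\le k$, we return $K$, whose cost is at most $8B$. Assume therefore that $s=|K|-k\ge1$.

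For $\ell\in K$, let $r_\ell=d(\ell,K\setminus\{\ell\})/2$. Let $f_\ell$ be the tent with center $\ell$ and radius $r_\ell$, let $V_\ell$ be its support, and put
\[
t_\ell=4\max(0,\,1-y(V_\ell)).
\]
The balls $V_\ell$ are pairwise disjoint, since $r_\ell+r_{\ell'}\le d(\ell,\ell')$. Sums over $\ell$ range over $K$ unless stated otherwise.

\begin{lemma}\label{lem:filter}
We have $t_\ell\le1$ for all $\ell\in K$, $\sum_\ell t_\ell\ge4s$, and $|K|\le4k/3$. Moreover,
\begin{equation}\label{eq:moments}
\Bigl\|\sum_\ell t_\ell^{1/\nu}f_\ell\Bigr\|\le4B
\qquad\text{and}\qquad
\sum_\ell t_\ell\,\|f_\ell\|^\mu\le(4B)^\mu .
\end{equation}
\end{lemma}

\begin{proof}
Constraint \eqref{cp:point} gives $t_\ell f_\ell^\nu\le4R^\nu$. At the point $\ell$ we have $f_\ell(\ell)=r_\ell>4R(\ell)$ by \eqref{eq:filter}, so $t_\ell\le4^{1-\nu}\le1$. Everything else follows from the disjointness of the balls. First,
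\[
|K|\ge\sum_\ell t_\ell\ge4\bigl(|K|-y([m])\bigr)\ge4s,
\]
which also gives $|K|\le4k/3$. Second, $\sum_\ell t_\ell^{1/\nu}f_\ell\le4R$, since each term is at most $4R$ and the supports are disjoint. Third, by \eqref{cp:ball}, $\sum_\ell t_\ell\|f_\ell\|^\mu\le4\sum_\ell\rho(V_\ell)\le4B^\mu$.
\end{proof}

\section{A Randomized Rounding}\label{sec:round}

The rounding is the same for all $p$ and $q$.
\begin{itemize}
\item Mark each $\ell\in K$ independently with probability $t_\ell$.
\item Properly $2$-color a minimum spanning tree of $(K,d)$, and choose a color class that contains at least half of the marked points.
\item Close the marked points of that class, and let $C$ be the rest of $K$.
\end{itemize}
Let $\xi_\ell$ be the indicator that $\ell$ is marked, and let $F=\sum_\ell\xi_\ell f_\ell$.

\begin{lemma}\label{lem:round}
Suppose that $\Gamma\ge1$ and $\E\|F\|^q\le2(4\Gamma B)^q$. Then, with probability at least $1/2$, both $|C|\le k$ and $\cost(C)\le88\,\Gamma B$.
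\end{lemma}

\begin{proof}
The number $Z$ of marked points has mean $M\ge4s$ and variance at most $M$. By Chebyshev's inequality,
\[
\Pr[Z\le2s-2]\le\Pr[Z\le M/2-2]\le\frac{M}{(M/2+2)^2}\le\frac14 .
\]
When $Z\ge2s-1$, we close at least $s$ points, and so $|C|\le k$.

Every $\ell\in K$ has a tree neighbor at distance $2r_\ell$. Otherwise, an edge from $\ell$ to a nearest point of $K\setminus\{\ell\}$ would close a cycle whose other edge at $\ell$ is longer, contradicting minimality. If $\ell$ is closed, this neighbor has the other color and stays open.

Now take $j\in[m]$, and let $\ell$ be a nearest point of $K$ to $j$. If $\ell$ is open, then $d(j,C)=d(j,\ell)$. If $\ell$ is closed, then it is marked, and $r_\ell\le d(j,\ell)+f_\ell(j)$ gives
\[
d(j,C)\le d(j,\ell)+2r_\ell\le3d(j,\ell)+2F(j).
\]
Hence $d(\cdot,C)\le24R+2F$ by \eqref{eq:filter}, and $\cost(C)\le24B+2\|F\|$. By Markov's inequality, $\|F\|\le8^{1/q}\cdot4\Gamma B\le32\,\Gamma B$ with probability at least $3/4$. A union bound completes the proof.
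\end{proof}

Both conclusions of the lemma can be checked, so we repeat the rounding until they hold. This takes at most two attempts in expectation and yields a $176\,\Gamma$-approximation.

It remains to bound $\E\|F\|^q$ using \eqref{eq:moments}. Put $a_{i\ell}=\sum_jw_i(j)f_\ell(j)^p$. As the tents $f_\ell$ have disjoint supports, for all coefficients $c_\ell\ge0$ we have
\begin{equation}\label{eq:expand}
\Bigl\|\sum_\ell c_\ell f_\ell\Bigr\|^q=\sum_i\Bigl(\sum_\ell c_\ell^p\,a_{i\ell}\Bigr)^\alpha,
\qquad\text{and in particular}\qquad
\|f_\ell\|^q=\sum_ia_{i\ell}^\alpha .
\end{equation}

\section{Analysis for the Case \texorpdfstring{$p\ge q$}{p>=q}}\label{sec:pgeq}

In this section $\nu=q$, $\mu=p$ and $\alpha\le1$. The first bound in \eqref{eq:moments} pays for the points that are marked often, and the second for those that are marked rarely.

\begin{lemma}\label{lem:pgeq}
If $p\ge q$, then $\E\|F\|^q\le2\,|K|^{(1-\alpha)/2}(4B)^q$.
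\end{lemma}

\begin{proof}
Let $\tau=|K|^{-1/2}$ and $H=\{\ell\in K:t_\ell\ge\tau\}$. The function $x\mapsto x^\alpha$ is subadditive and concave, so \eqref{eq:expand} and Jensen's inequality give
\[
\E\|F\|^q
\le\E\Bigl[\sum_i\Bigl(\sum_{\ell\in H}\xi_\ell a_{i\ell}\Bigr)^\alpha+\sum_{\ell\notin H}\xi_\ell\|f_\ell\|^q\Bigr]
\le\sum_i\Bigl(\sum_{\ell\in H}t_\ell a_{i\ell}\Bigr)^\alpha+\sum_{\ell\notin H}t_\ell\|f_\ell\|^q .
\]
For $\ell\in H$ we have $t_\ell\le\tau^{1-1/\alpha}\,t_\ell^{p/q}$. By \eqref{eq:expand} and \eqref{eq:moments}, the first sum is therefore at most
\[
\tau^{\alpha-1}\Bigl\|\sum_\ell t_\ell^{1/q}f_\ell\Bigr\|^q\le\tau^{\alpha-1}(4B)^q .
\]
By H\"older's inequality and \eqref{eq:moments}, the second sum is at most
\[
\Bigl(\sum_{\ell\notin H}t_\ell\Bigr)^{1-\alpha}\Bigl(\sum_\ell t_\ell\|f_\ell\|^p\Bigr)^{\alpha}\le(|K|\tau)^{1-\alpha}(4B)^q .
\]
Both bounds equal $|K|^{(1-\alpha)/2}(4B)^q$.
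\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pgeq}]
By Lemma~\ref{lem:pgeq}, we may apply Lemma~\ref{lem:round} with $\Gamma=|K|^{\frac{1-\alpha}{2q}}=|K|^{\frac{p-q}{2pq}}$. Since $|K|\le4k/3$ and the exponent is at most $1/2$, we have $\Gamma=O\bigl(k^{\frac{p-q}{2pq}}\bigr)$.
\end{proof}

\section{Analysis for the Case \texorpdfstring{$p\le q$}{p<=q}}\label{sec:pleq}

In this section $\nu=p$, $\mu=q$ and $\alpha\ge1$. Let $A=\alpha/\ln(1+\alpha)$. The inequality $2\ln z\le z-1/z$ for $z\ge1$, taken at $z=\sqrt{1+\alpha}$, shows that $A\ge\sqrt{1+\alpha}\ge1$.

\begin{lemma}[Rosenthal; Johnson, Schechtman and Zinn]\label{lem:rosenthal}
Let $X=\sum_\ell\xi_\ell a_\ell$, where $a_\ell\ge0$ and the $\xi_\ell$ are independent $0$--$1$ variables with means $t_\ell$. Then
\[
\E[X^\alpha]\le(3A)^\alpha\Bigl((\E X)^\alpha+\sum_\ell t_\ell a_\ell^\alpha\Bigr).
\]
\end{lemma}

\begin{proof}
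The case $\alpha=1$ is trivial, so let $\alpha>1$. The variable $X_\ell=X-\xi_\ell a_\ell$ is independent of $\xi_\ell$ and is at most $X$. Hence
\[
\E[X^\alpha]=\sum_\ell\E\bigl[\xi_\ell a_\ell(a_\ell+X_\ell)^{\alpha-1}\bigr]\le\sum_\ell t_\ell a_\ell\,\E\bigl[(a_\ell+X)^{\alpha-1}\bigr].
\]
If $X\le2Aa_\ell$, then $a_\ell+X\le3Aa_\ell$. Otherwise $a_\ell+X\le(1+\frac1{2A})X$, and
$(1+\frac1{2A})^{\alpha-1}\le e^{\alpha/(2A)}=\sqrt{1+\alpha}\le A$. In both cases,
\[
(a_\ell+X)^{\alpha-1}\le(3Aa_\ell)^{\alpha-1}+AX^{\alpha-1}.
\]
Put $Q=(\E[X^\alpha])^{1/\alpha}$. Jensen's inequality gives $\E[X^{\alpha-1}]\le Q^{\alpha-1}$, so
\[
Q^\alpha\le(3A)^{\alpha-1}\sum_\ell t_\ell a_\ell^\alpha+A\,(\E X)\,Q^{\alpha-1}.
\]
One of the two terms is at least $Q^\alpha/2$. Thus $Q^\alpha\le2(3A)^{\alpha-1}\sum_\ell t_\ell a_\ell^\alpha$ or $Q\le2A\,\E X$, and either inequality implies the claim.
\end{proof}

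\begin{proof}[Proof of Theorem~\ref{thm:pleq}]
Apply Lemma~\ref{lem:rosenthal} to $\sum_\ell\xi_\ell a_{i\ell}$ for each group $i$, and sum over $i$. By \eqref{eq:expand} and \eqref{eq:moments},
\[
\E\|F\|^q\le(3A)^\alpha\Bigl(\Bigl\|\sum_\ell t_\ell^{1/p}f_\ell\Bigr\|^q+\sum_\ell t_\ell\|f_\ell\|^q\Bigr)\le2\,(3A)^{q/p}(4B)^q .
\]
So Lemma~\ref{lem:round} applies with $\Gamma=(3A)^{1/p}\le3\bigl(\frac{q}{\ln(1+q/p)}\bigr)^{1/p}$.
\end{proof}

\end{document}
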